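\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\hw}{\widehat w}
\newcommand{\hf}{\widehat f}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum Norm Interpolation via Supporting Hyperplanes:\\ Short Proofs of the Bias and Variance Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kur and Bizeul bounded the structural error of the minimum-norm interpolator (MNI) for $2$-uniformly convex norms, and the noise error of the $\ell_p$-MNI under sub-Gaussian covariates. We give short proofs of these bounds. Their sharp localized bound follows from one supporting hyperplane and one small-ball lemma, with fewer logarithms. The $\ell_p$ bound rests on a coordinatewise monotonicity inequality and needs no convex concentration. We also show that the $\ell_p$ bound, as printed, fails for nonzero signals when $d\gg n^2$. A term $1/n$ is missing there, and we prove the corrected statement.
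\end{abstract}

\section{Introduction}

An estimator that fits noisy data exactly can still predict well. For the Euclidean MNI this is understood through its closed form \cite{BLLT}. For other norms, the first general results required Gaussian covariates \cite{KZSS}, as did the sharp rates for $\ell_p$ norms \cite{DRSY}.

Kur and Bizeul \cite{KB} reached sub-Gaussian covariates through the local theory of Banach spaces. Their localized bound uses entropy estimates, $M$-position, a quantitative Anderson inequality made uniform over a net, and convex concentration. Their $\ell_p$ bound uses Dvoretzky's and Kashin's theorems and a dyadic decomposition of the interpolator. In later work, Kur and Pathak \cite{KP} localize the shrinkage under Gaussian covariates. Barzilai and Shamir \cite{BS} and Adamczak, Lecu\'e, Shang and Strzelecka \cite{ALSS} bound the total risk beyond the Gaussian case, using duality. Two questions guide this note:
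\begin{enumerate}
\item Can the sharp structural bound be proved without a localization argument?
\item Can the $\ell_p$ noise error be bounded, with its dependence on $p$, one coordinate at a time?
\end{enumerate}
Both answers are yes. In each case we compare the MNI with the solution of a problem that does not involve one column of the design, and use that this column is independent of the dual solution.

\paragraph{Organization:} Section~\ref{S:pre} lists the tools and Section~\ref{S:res} states the results. Section~\ref{S:ideas} explains the ideas and their origins. Section~\ref{S:pf} contains the proofs.

\paragraph{Notation:} The constants $c,C>0$, and those hidden in $\lesssim$, may change between lines. They depend only on the constants in the hypotheses, and never on $n,d,p,s,t$. We write $g$ for a standard Gaussian vector, $\zeta_i$ for independent random signs, and $q=p/(p-1)$.

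\subsection{The model and the error decomposition}

The design $X$ is an $n\times d$ matrix with columns $x_1,\dots,x_d\in\R^n$. Its entries are i.i.d., symmetric, of variance one and of sub-Gaussian norm $O(1)$. We observe $Y=Xw_*+\xi$, where $\xi\sim N(0,I_n)$ is independent of $X$. For a norm $\|\cdot\|$ with unit ball $K$, the MNI is
\[
\hw=\operatorname{argmin}\{\|w\|:Xw=Y\}.
\]
Its mean squared error is the sum of the \emph{structural error} and the \emph{noise error},
\[
T_1=\E\|\E_\xi\hw-w_*\|_2^2,\qquad T_2=\E\|\hw-\E_\xi\hw\|_2^2 .
\]
For an event $\Omega$ depending only on $X$, we define $T_i^\Omega$ by inserting $\one_\Omega$ in the outer expectation.

\subsection{Curvature and position}

A norm is $UC(2)$ with constant $t>0$, and $US(p)$ with constant $s$, if for all $u,v$, respectively,
\[
\Big\|\frac{u+v}2\Big\|^2+t\Big\|\frac{u-v}2\Big\|^2\le\frac{\|u\|^2+\|v\|^2}2,
\qquad
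\frac{\|u+v\|^p+\|u-v\|^p}2\le\|u\|^p+s\|v\|^p .
\]
Necessarily $t\le1\le s$. Every norm is $US(1)$ with $s=1$, so allowing $p\in[1,2]$ covers the case without smoothness. For $1<p\le2$, the $\ell_p$ norm has $t=p-1$ and $s=1$ \cite{BCL}. With $\|\cdot\|_*$ the dual norm, put
\[
\cG=\frac1n\E\|X^\top\xi\|_*,\qquad \Lambda=\frac1d\,\E\|g\|\cdot\E\|g\|_*\gtrsim1 .
\]
Thus $\cG$ is the Gaussian complexity of $K$, and $\Lambda$ is, up to constants, the product $M(K)M^*(K)$. If a dilate of $K$ is isotropic, then
\begin{equation}\label{mm}
\Lambda\lesssim\log^3d
\end{equation}
by \cite{Mil,BK}; see \cite{Biz} for an improvement. This estimate, also an input in \cite{KB}, is the only fact about isotropic position that we use.

\section{Additional Preliminaries}\label{S:pre}

Let $x$ have independent, centered, variance-one, $O(1)$-sub-Gaussian coordinates. Besides the Gaussian Poincar\'e inequality, we use four standard facts; see \cite{Ver}.
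\begin{enumerate}
\item[(F1)] For unit $\theta$ and $r\ge1$, $\|\ip x\theta\|_{L^r}\lesssim\sqrt r$. By Paley--Zygmund, $\Pr(|\ip x\theta|\ge1/2)\ge\beta_0$ for a constant $\beta_0>0$.
\item[(F2)] (Talagrand's comparison.) For any norm $N$, $\E N(x)\lesssim\E N(g)$. With probability at least $1-2e^{-u^2}$, $N(x)\lesssim\E N(g)+u\max_{\|v\|_2=1}N(v)$.
\item[(F3)] If $n\ge Ck$, an $n\times k$ matrix with independent entries of this kind has least singular value at least $\sqrt n/2$, with probability at least $1-2e^{-cn}$.
\item[(F4)] (Berry--Esseen.) For every interval $J$, $\Pr(\ip x\theta\in J)\lesssim(|J|+\|\theta\|_\infty)/\|\theta\|_2$.
\end{enumerate}

The next lemma is the small-ball method of Koltchinskii and Mendelson \cite{KM}.

\begin{lemma}\label{L}
Let $(U_i^a)_a$, $i\le N$, be independent processes, continuous in a parameter $a$ from a subset of a Euclidean space. Suppose that
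\[
\Pr(|U_i^a|\ge2\kappa)\ge\beta\ \text{ for all }i,a,\qquad \E\sup_a\sum_i\zeta_iU_i^a\le\kappa\varepsilon N/4 .
\]
Then, with probability at least $1-e^{-\varepsilon^2N/2}$, for every $a$ at least $(\beta-\varepsilon)N$ indices satisfy $|U_i^a|\ge\kappa$.
\end{lemma}

\begin{proof}
Let $\psi(u)=\min\{1,(|u|/\kappa-1)_+\}$. It is $1/\kappa$-Lipschitz and lies between the indicators of $\{|u|\ge2\kappa\}$ and $\{|u|\ge\kappa\}$. By symmetrization and contraction \cite[Ch.~4]{LT}, $\sup_a\sum_i(\E\psi(U_i^a)-\psi(U_i^a))$ has mean at most $\varepsilon N/2$. By the bounded differences inequality, it exceeds $\varepsilon N$ with probability at most $e^{-\varepsilon^2N/2}$.
\end{proof}

For $U_i^\theta=\ip{x_i}\theta$, with $\theta$ in any set of unit vectors, the expected supremum is at most $\sqrt{nN}$. The second hypothesis then holds once $N\ge16n/(\kappa\varepsilon)^2$.

\subsection{Exceptional designs}\label{ss:exc}

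For Rademacher entries, two rows of $X$ coincide with positive probability. Then no interpolator exists, and $T_1,T_2$ are undefined. So the sub-Gaussian statements of \cite{KB} need a convention, and we use the following one.

Let $Z$ be the design without the $O(1)$ columns that support $w_*$, and let $\sigma$ be its least singular value. Call the design \emph{regular} if $\E\sigma^{-4}\le d^C$. Gaussian designs with $d\ge Cn$ are regular, by the inverse Wishart moment formula \cite{vR}. For regular designs, Theorems~\ref{T:loc} and~\ref{T:lp} bound $T_1$ and $T_2$ themselves. For all other designs they bound $T_1^\Omega$ and $T_2^\Omega$, for an event with $\Pr(\Omega)\ge1-2e^{-cd}$.

\section{Main Results}\label{S:res}

The first result concerns the nonlinear model $Y_i=f^*(X_i)+\xi_i$ with $X_i\sim\PP$, over a Banach space of functions in $L_2(\PP)$. Here $T_1$ is measured in $L_2(\PP)$ and $\cG$ is the Gaussian complexity of the unit ball. Write $\hf(z)$ for the MNI of $z\in\R^n$, and put $m_X=\E_\xi\|\hf(\xi)\|$ and $M_n=\E m_X$.

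\begin{theorem}[Basic inequality]\label{T:basic}
Let the norm be $UC(2)$ and $US(p)$, $p\in[1,2]$, with $\|f^*\|\le1\lesssim M_n$. Suppose that on $\Omega$ we have $m_X\lesssim M_n$, and $\|h\|_{L_2(\PP)}\lesssim\cG\|h\|$ for every $h$ vanishing on the sample. Then
\[
T_1^\Omega\lesssim\frac st\,(M_n\cG)^{2-p}\,\cG^p .
\]
\end{theorem}

Assumptions 1--4 of \cite{KB} supply such an event of probability $1-O(n^{-2})$, and $M_n\cG$ is their $R_{MM^*}$. So this is their Theorem~1 without its logarithmic factor. We now return to the linear model.

\begin{theorem}[Sharp localized bound]\label{T:loc}
Let $d\ge Cn$, and let the norm be $UC(2)$ and $US(p)$, $p\in[1,2]$. Assume that $\|w_*\|\asymp\|w_*\|_2\asymp1$, and that $\|aw_*+u\|=\|aw_*-u\|$ for all $a\in\R$ and $u\perp w_*$. If $X$ is Gaussian, or if $w_*$ is $1$-sparse, then
\[
T_1\lesssim\frac{\Lambda^4}{t^2}\Big(s^2\cG^{2p}+\frac1n\Big).
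\]
\end{theorem}

By \eqref{mm}, this contains all cases of \cite[Theorem~2]{KB}. The logarithmic factor is $\log^{12}d$, where their proof gives at least $\log^{24}d$. Their inductive bias assumption is not needed.

\subsection*{On the $\ell_p$-MNI}

\begin{theorem}\label{T:lp}
Let $\hw$ be the $\ell_p$-MNI, $1<p\le2$, and let $\|w_*\|_0=O(1)$ and $\|w_*\|_2\lesssim1$. Put $\Delta=n/d$ if $w_*=0$, and $\Delta=n/d+1/n$ otherwise.
\begin{enumerate}
\item[(i)] Fix $c_0>0$. If $X$ is Gaussian and $d\ge Ce^{c_0q}n$, then, for constants $1<C_1<C_2$,
\[
C_1^q\,\frac nd\lesssim T_2\lesssim C_2^q\,\Delta .
\]
\item[(ii)] If $X$ is sub-Gaussian and $d\ge Cn$, then $T_2\lesssim(Cq)^q\Delta$.
\end{enumerate}
\end{theorem}

Note that $1/(p-1)=q-1\ge q/2$. So when $w_*=0$ or $d\lesssim n^2$, this is \cite[Theorem~4]{KB}, without the term involving the convex concentration constant. That theorem asserts the upper bounds with $n/d$ in place of $\Delta$ for larger $d$ as well. In that range it is false.

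\begin{proposition}\label{P}
Fix $p\in(1,2)$, let $X$ be Gaussian, and let $Cn\le d=o(n^{q/2})$. For large $n$ there is $a\in[1/2,1]$ such that the $\ell_p$-MNI with $w_*=ae_1$ has $T_2\ge1/(2n)$.
\end{proposition}

\subsubsection*{Remarks}

\begin{remark}
Take $p=6/5$ and $d\asymp n^{5/2}$. Then $n/d\asymp n^{-3/2}$, while $T_2\gtrsim1/n$. All hypotheses of \cite[Theorem~4]{KB} hold. This includes the inductive bias assumption, since an interpolator of $\xi$ has $\ell_p$ norm at least $\|\xi\|_2^2/\|X^\top\xi\|_q\asymp n^{1/12}$.

For fixed $p$ and Gaussian $X$, the worst-case order of $T_2$ is therefore exactly $n/d+1/n$ throughout $n\ll d\ll n^{q/2}$, which contains the range considered in \cite{KB}. Their rate for the total risk is unaffected, because its structural term $d^{2p-2}/n^p$ is at least $1/n$.
\end{remark}

\begin{remark}
We do not revisit the cotype lower bound \cite[Theorem~3]{KB}, whose proof is already short.
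\end{remark}

\section{Proof Ideas}\label{S:ideas}

\paragraph{Theorem~\ref{T:basic}.} The proof is that of \cite{KB}, with a pointwise inequality replacing their moment comparison.

\paragraph{Theorem~\ref{T:loc}.} From \cite{KB} we keep the best interpolator $\bar w$ with the correct signal coefficient, which is unbiased by symmetry, and the norm $m$ defined below. They locate the minimizer of $m$ along a random line by uniform two-sided comparisons. We use only the supporting hyperplane of $m$ at one point. It does not depend on the signal column, so the only random term is a linear form in that column. The two geometric estimates needed are versions of the low-$M^*$ estimate \cite{PT} and of Kashin's theorem \cite{LPRTV}. Both follow from Lemma~\ref{L}.

\paragraph{Theorem~\ref{T:lp}.} Deleting one column already appears in Step~III of \cite{KB}, where it controls the largest entries. Comparing the dual solutions with and without a column is due to \cite[Section~7]{ALSS}, and Step~II below is a version of that idea. We use it in a two-sided form and track the dependence on $p$. Steps I and II give both upper bounds when $w_*=0$. Step~III gives the lower bound by a truncation, as suggested in \cite{KB}. Step~IV treats the signal coordinates, where the term $1/n$ arises. Testing the dual vector against a flat residual in that step follows \cite{BS}, and the use of (F4) follows \cite{RV}.

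\section{Proofs}\label{S:pf}

\subsection{Proof of Theorem~\ref{T:basic}}

Let $u=\hf(\xi)$ and $m=\|u\|$, and let $w_\pm$ be the MNI of the values of $f^*\pm u$ on the sample. Put $a_\pm=\|f^*\pm u\|\ge\|w_\pm\|$. Since $(w_+-w_-)/2$ interpolates $\xi$, uniform convexity gives
\[
t\Big\|\frac{w_++w_-}2\Big\|^2\le\frac{a_+^2+a_-^2}2-m^2\le1+\Big(\frac{a_++a_-}2\Big)^2-m^2\le2+2sm^{2-p}.
\]
Here we used $|a_+-a_-|\le2$, and $(a_++a_-)/2\le m+\min\{1,sm^{1-p}\}$, which follows from the triangle inequality and $US(p)$. By Jensen's inequality, $f_X=\E_\xi w_+=\E_\xi w_-$ satisfies $t\|f_X\|^2\le2+2sm_X^{2-p}$. On $\Omega$, the function $h=f_X-f^*$ therefore has $\|h\|^2\lesssim sM_n^{2-p}/t$. It vanishes on the sample, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{T:loc}}

After a rotation in the Gaussian case, or a permutation otherwise, $w_*$ is a multiple of $e_1$. Put $H=e_1^\perp$. Then $Z=X|_H$ is independent of $\eta=Xw_*$. Define
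\[
\rho=\max\{\|v\|_2:v\in K\cap\ker X\},\qquad
m(a,z)=\min\{\|aw_*+u\|:u\in H,\ Zu=z\},\qquad
b=\max_{\|z\|_2=1}m(0,z).
\]

\subsubsection*{Step I: Two geometric estimates}

We claim that, for an event $\Omega$ depending only on $Z$ with $\Pr(\Omega)\ge1-e^{-cd}$,
\begin{equation}\label{geo}
\|\rho\|_{L^8}\lesssim\cG,\qquad\text{and}\qquad b\lesssim\frac{\E\|g\|}d\lesssim\frac\Lambda{\sqrt n\,\cG}\ \text{ on }\Omega .
\end{equation}

Apply Lemma~\ref{L} to $U_i^v=(Xv)_i$, for unit vectors $v\in K/r$, with $\kappa=1/4$ and $\beta=2\varepsilon=\beta_0$. The expected supremum is at most $Cn\cG/r$, so we may take $r=C'\cG$. With probability at least $1-e^{-cn}$, no such $v$ lies in $\ker X$, and then $\rho\le r$. Moreover, every $v\in K$ satisfies $n\cG\ge\E|\ip{Xv}\xi|\gtrsim\sqrt n\|v\|_2$. So $\rho\lesssim\sqrt n\,\cG$ always, and the first estimate follows.

Let $L$ be the polar of $K\cap H$ inside $H$. Apply Lemma~\ref{L} to $U_j^{\theta,y}=\ip{x_j}\theta-y_j$, $2\le j\le d$, for unit $\theta$ and $y\in rL$. By symmetry of the entries, we may take $\kappa=1/4$ and $\beta=2\varepsilon=\beta_0/2$. The expected supremum is at most $\sqrt{nd}+Cr\E\|g\|$, so we may take $r=cd/\E\|g\|$. On the resulting event $\Omega$, $Z^\top\theta\notin rL$ for every unit $\theta$. This says that the support function of $Z(K\cap H)$ exceeds $r$ on the sphere, so $b\le1/r$. Finally, (F2), applied conditionally on $\xi$, gives $\sqrt n\,\cG\lesssim\E\|g\|_*$. This proves \eqref{geo}.

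\subsubsection*{Step II: The supporting hyperplane}

Suppose that $Z$ is onto, so that $m$ is a norm on $\R\times\R^n$. Let $\bar w=w_*+\bar u$ attain $M=m(1,\xi)$. It interpolates $Y$, and $M\lesssim1+b\|\xi\|_2$. By the reflection symmetry and uniqueness, $\bar u$ is odd in $\xi$. Hence $h=\hw-\bar w\in\ker X$ satisfies
\[
\|\E_\xi\hw-w_*\|_2^2=\|\E_\xi h\|_2^2\le\E_\xi\|h\|_2^2 .
\]

Let $(\alpha,\lambda)$ be the subgradient of $m$ at $(1,\xi)$ of least Euclidean norm. It depends only on $(Z,\xi)$. Since $\ip\lambda z\le m(0,z)$ for all $z$, we have $\|\lambda\|_2\le b$. Since $m(\cdot,\xi)$ is even and convex, $\alpha\ge0$ and $m(0,\xi)\le M$. Apply $US(p)$ to $2w_*$ and the minimizer for $m(0,\xi)$. By the reflection symmetry, this gives
\[
(M+\alpha)^p\le m(2,\xi)^p\le M^p+Cs,\qquad\text{so}\qquad\alpha\lesssim sM^{1-p}.
\]

Let $\delta w_*$ be the component of $h$ along $w_*$. The midpoint $w'=\bar w+h/2$ interpolates $Y$, so
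\[
\|w'\|\ge m(1+\delta/2,\ \xi-\delta\eta/2)\ge M+\tfrac\delta2(\alpha-\ip\lambda\eta).
\]
Since $\|\hw\|\le\|\bar w\|=M$, uniform convexity gives
\[
\tfrac t4\|h\|^2\le M^2-\|w'\|^2\le2M(M-\|w'\|)\le M|\delta|\,|\alpha-\ip\lambda\eta| .
\]
But $|\delta|\lesssim\|h\|_2\le\rho\|h\|$. Therefore
\begin{equation}\label{key}
\|h\|_2\lesssim\frac{\rho^2}t\big(sM^{2-p}+M|\ip\lambda\eta|\big).
\end{equation}

\subsubsection*{Step III: Averaging}

Given $(Z,\xi)$, the variable $\ip\lambda\eta$ has $L^4$ norm $O(b)$ by (F1). Also $\|\one_\Omega M\|_{L^4}\lesssim1+\Lambda/\cG$ by \eqref{geo}. If $\cG\le1$, then \eqref{geo}, \eqref{key} and Cauchy--Schwarz give
\[
\big(\E\one_\Omega\|h\|_2^2\big)^{1/2}\lesssim\frac{\cG^2}t\left(s\Big(\frac\Lambda\cG\Big)^{2-p}+\frac\Lambda\cG\cdot\frac\Lambda{\sqrt n\,\cG}\right)\lesssim\frac{\Lambda^2}t\Big(s\cG^p+\frac1{\sqrt n}\Big).
\]
If $\cG>1$, the trivial bound $\|h\|_2\le2\rho M$ gives $O(\cG+\Lambda)=O(\Lambda\cG^p)$, which is enough. This bounds $T_1^\Omega$.

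For a regular design, use the trivial bound on $\Omega^c$ too. Since $\|u\|\lesssim\|u\|_2\,\E\|g\|$ for all $u$, we have $b\lesssim\E\|g\|/\sigma$. Hence $\|h\|_2\lesssim\sqrt n\,\cG+d\Lambda\|\xi\|_2/\sigma$. By Cauchy--Schwarz, $\E\one_{\Omega^c}\|h\|_2^2\lesssim(\cG^2+\Lambda^2)d^Ce^{-cd}$, which is absorbed in the claimed bound. \qed

\subsection{Proof of Theorem~\ref{T:lp}}

Let $S$ be the support of $w_*$, and let $\phi(u)=|u|^{q-1}\operatorname{sgn}u$, applied to vectors coordinatewise. When $X$ is onto, the Lagrange conditions give a unique $\lambda\in\R^n$ with
\[
\hw_i=\phi(\ip{x_i}\lambda),\qquad\sum_ix_i\,\phi(\ip{x_i}\lambda)=Y .
\]

\subsubsection*{Step I: The size of the multiplier}

Split $S^c$ into sets $I_1,I_2$, each of size at least $d/3$. Let $\Omega=\Omega_1\cap\Omega_2$, where $\Omega_l$ is the event
\[
\sum_{i\in I_l}|\ip{x_i}\theta|^q\ge\nu^qd\,\|\theta\|_2^q\qquad\text{for all }\theta\in\R^n .
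\]
Apply Lemma~\ref{L} with $\varepsilon=\beta/2$.
\begin{itemize}
\item In case (i), take $\kappa=\sqrt{c_0q}/4$ and $\beta=ce^{-c_0q/4}$. This gives $\nu=c\sqrt q$ and $\Pr(\Omega^c)\le2e^{-c\sqrt d}$.
\item In case (ii), take $\kappa=1/4$ and $\beta=\beta_0$. This gives $\nu=c$ and $\Pr(\Omega^c)\le2e^{-cd}$.
\end{itemize}
Write $A=Cq/\nu^2\ge1$, where $C$ may grow between lines. In both cases, the upper bound to be proved is $A^q\Delta$.

On $\Omega_l$, we have $\nu^qd\|\lambda\|_2^q\le\|X^\top\lambda\|_q^q=\ip\lambda Y\le\|\lambda\|_2\|Y\|_2$. Hence
\begin{equation}\label{mult}
\|\lambda\|_2^{q-1}\le\frac{\|Y\|_2}{\nu^qd},\qquad\|\hw\|_p=\|X^\top\lambda\|_q^{q-1}\le\frac{\|Y\|_2}{\nu d^{1/q}} .
\end{equation}
The same holds for any response vector, and after deleting a column outside $I_l$.

For a regular design, comparison with the Euclidean interpolator on $Z$ gives $\|\hw\|_2\le\|\hw\|_p\le\sqrt d\,\|Y\|_2/\sigma$. Thus
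\begin{equation}\label{bad}
\E\one_{\Omega^c}\|\hw\|_p^2\lesssim d^{-3},
\end{equation}
and it suffices to prove the upper bounds for $T_2^\Omega$.

\subsubsection*{Step II: One coordinate at a time}

Fix $j$, and choose $l$ with $j\notin I_l$. On $\Omega_l$, let $\mu$ be the multiplier for the problem with column $j$ deleted and response $Y-w_{*j}x_j$. Subtracting the two Lagrange equations gives
\[
(\hw_j-w_{*j})x_j+\sum_{i\ne j}x_i\big(\phi(\ip{x_i}\lambda)-\phi(\ip{x_i}\mu)\big)=0 .
\]
Take the inner product with $\lambda-\mu$. Since $\phi$ is increasing, $(\hw_j-w_{*j})\ip{x_j}{\lambda-\mu}\le0$. That is,
\[
\hw_j\ \text{ lies between }\ w_{*j}\ \text{ and }\ \phi(\ip{x_j}\mu).
\]
The pair $(\Omega_l,\mu)$ is independent of $x_j$, and $\|Y-w_{*j}x_j\|_2$ has $L^4$ norm $O(\sqrt n)$. So (F1) and \eqref{mult} yield
\begin{equation}\label{coord}
\|\one_\Omega\hw_j\|_{L^4}\le|w_{*j}|+(Cq)^{q/2}\frac{\sqrt n}{\nu^qd}\le|w_{*j}|+A^{q/2}\frac{\sqrt n}d .
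\end{equation}
Squaring and summing, the coordinates outside $S$ contribute at most $A^qn/d$ to $T_2^\Omega$. This proves both upper bounds when $w_*=0$.

\subsubsection*{Step III: The Gaussian lower bound}

The vector $\gamma=X^\top\xi/\|\xi\|_2$ is standard Gaussian and independent of $\xi$. Put $v_j=\|\xi\|_2\gamma_j\one_{\{|\gamma_j|>\tau\}}$. Then $v$ is odd in $\xi$, so $\E_\xi v=0$. Also $\E\|v\|_2^2\lesssim nde^{-\tau^2/4}$ and $\|X^\top\xi-v\|_q\le\tau d^{1/q}\|\xi\|_2$. By H\"older's inequality, \eqref{mult} and \eqref{bad},
\begin{align*}
n=\E\ip\xi Y=\E\ip{X^\top\xi}\hw
&\le\tau d^{1/q}\,\E\big[\|\xi\|_2\|\hw\|_p\big]+\E\ip v{\hw-\E_\xi\hw}\\
&\le\frac{C\tau n}{\sqrt q}+C\big(nde^{-\tau^2/4}\,T_2\big)^{1/2}.
\end{align*}
Choosing $\tau=\sqrt q/(2C)$ gives $T_2\gtrsim e^{cq}n/d$.

\subsubsection*{Step IV: The signal coordinates}

Fix $j\in S$. It remains to show that $\E\one_\Omega\Var_\xi\hw_j\lesssim A^q\Delta$. By \eqref{coord}, $\|\one_\Omega\hw_j\|_{L^4}^2\lesssim A^q$. We may therefore assume that $n\ge C_*^q$ and $d\ge C_*^qn$ for a large constant $C_*$, since otherwise $\Delta\ge C_*^{-q}$. We show that $\hw_j$ is Lipschitz in $\xi$ on a likely event.

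Let $V$ be the span of $\xi$ and the $x_i$, $i\in S$, and put $R=C\sqrt q\,d^{1/q}$. There is an event $\cE\subset\Omega$, with $\Pr(\Omega\setminus\cE)\lesssim n^{-2}$, on which the following hold.
\begin{enumerate}
\item[(a)] The matrix $[\xi,X_S]$ has least singular value at least $\sqrt n/2$. Every unit $v\in V$ has $\|v\|_\infty\lesssim n^{-1/4}$ and $\|Z^\top v\|_q\le R$.
\item[(b)] $\lambda\ne0$ and $\|Z^\top\lambda\|_q\le R\|\lambda\|_2$.
\item[(c)] $\sum_{i\notin S}|\ip{x_i}\lambda|^{q-2}\ip{x_i}u^2\ge A^{-q}R^q\|\lambda\|_2^{q-2}$ for every unit vector $u$.
\end{enumerate}

\emph{Proof of (a).} The first two assertions follow from (F3) and the event that all entries of $[\xi,X_S]$ are at most $n^{1/4}$ in absolute value. For the third, condition on $V$ and apply (F2) to $Z^\top v$, for each $v$ in an orthonormal basis of $V$. The deviation parameter $\sqrt{2\log d}$ is at most $\sqrt q\,d^{1/q}$.

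\emph{Proof of (b).} The residual $r=Z\phi(Z^\top\lambda)=Y-X_S\hw_S$ is a nonzero element of $V$. By H\"older's inequality and (a), $\|r\|_2^2\le R\|r\|_2\|Z^\top\lambda\|_q^{q-1}$. Hence
\begin{equation}\label{angle}
\ip\lambda r=\|Z^\top\lambda\|_q^q\ge\|r\|_2\|Z^\top\lambda\|_q/R ,
\end{equation}
and Cauchy--Schwarz gives (b).

\emph{Proof of (c).} Put $\theta=\lambda/\|\lambda\|_2$. We exhibit a deterministic set $\Theta$ of unit vectors containing $\theta$, and numbers $\kappa_1,\kappa_2,\beta$, such that
\begin{equation}\label{two}
\inf_{\theta'\in\Theta}\Pr(|\ip{x_1}{\theta'}|\ge2\kappa_1)+\inf_{\|u\|_2=1}\Pr(|\ip{x_1}u|\ge2\kappa_2)\ge1+\tfrac34\beta .
\end{equation}
In case (i), take the whole sphere, $\kappa_1=\sqrt q$, $\beta=\Pr(|g_1|\ge2\sqrt q)\ge c^q$ and $\kappa_2=\beta/8$.

In case (ii), \eqref{angle} and $\Omega$ give $\ip\theta r\ge c\|r\|_2/\sqrt q$. By (a), the coordinates with $|\theta_i|>C'\sqrt q\,n^{-1/4}$ contribute at most half of this lower bound, if $C'$ is large. So the remaining coordinates of $\theta$ have Euclidean norm at least $c/(2\sqrt q)$. Let $\Theta$ be the set of unit vectors with this property. Apply (F4) to these small coordinates, conditionally on the others. For $\theta'\in\Theta$ we get
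\[
\Pr(|\ip{x_1}{\theta'}|<2\kappa_1)\lesssim\kappa_1\sqrt q+qn^{-1/4}.
\]
So \eqref{two} holds with $\kappa_1=c'/\sqrt q$, $\kappa_2=1/4$ and $\beta=\beta_0$.

Now apply Lemma~\ref{L} to both families in \eqref{two}, with $\varepsilon=\beta/4$. This is allowed because $d\ge C_*^qn$. With probability at least $1-2e^{-n}$, for all $\theta'\in\Theta$ and unit $u$, at least $\beta|S^c|/4$ indices $i\notin S$ satisfy both $|\ip{x_i}{\theta'}|\ge\kappa_1$ and $|\ip{x_i}u|\ge\kappa_2$. In both cases $\beta|S^c|\kappa_1^{q-2}\kappa_2^2/4\ge A^{-q}R^q$, which proves (c).

\emph{The Lipschitz bound.} Let $(X,\xi),(X,\xi')\in\cE$ have multipliers $\lambda,\lambda'$, with $\|\lambda\|_2\ge\|\lambda'\|_2$. Write $\hw_i-\hw_i'=D_i\ip{x_i}{\lambda-\lambda'}$. The difference quotients $D_i$ of $\phi$ satisfy
\[
\tfrac12|\ip{x_i}\lambda|^{q-2}\le D_i\le q\big(|\ip{x_i}\lambda|^{q-2}+|\ip{x_i}{\lambda'}|^{q-2}\big).
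\]
Put $Q(u)=\sum_{i\notin S}D_i\ip{x_i}u^2$ and $\omega=R^q\|\lambda\|_2^{q-2}$. By (c), $Q(u)\ge\frac12A^{-q}\omega\|u\|_2^2$ for all $u$.

Let $z\in\operatorname{span}\{x_i:i\in S\}$ satisfy $\ip z{x_i}=\one_{\{i=j\}}$ for $i\in S$. By (a), $\|z\|_2\le2/\sqrt n$. By (a), (b) and H\"older's inequality, $Q(z)\le2q\omega\|z\|_2^2$.

Pair the identity $X(\hw-\hw')=\xi-\xi'$ with $\lambda-\lambda'$. This gives $Q(\lambda-\lambda')\le\ip{\lambda-\lambda'}{\xi-\xi'}$, so $Q(\lambda-\lambda')\le2A^q\|\xi-\xi'\|_2^2/\omega$. Pairing it with $z$ instead gives
\[
|\hw_j-\hw_j'|\le\|z\|_2\|\xi-\xi'\|_2+\sqrt{Q(z)Q(\lambda-\lambda')}\lesssim\sqrt{qA^q/n}\;\|\xi-\xi'\|_2 .
\]

For each $X$, extend $\hw_j$ from $\{\xi:(X,\xi)\in\cE\}$ to $\R^n$ with the same Lipschitz constant, and apply the Poincar\'e inequality to the extension. With $\xi'$ now an independent copy of $\xi$,
\[
\E\one_\Omega\Var_\xi\hw_j=\tfrac12\E\one_\Omega(\hw_j-\hw_j')^2\lesssim\frac{qA^q}n+\|\one_\Omega\hw_j\|_{L^4}^2\Pr(\Omega\setminus\cE)^{1/2}\lesssim\frac{qA^q}n .
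\]
The factor $q$ is absorbed in $A^q$, and summing over $j\in S$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{P}}

Let $F(a)=\E\hw_1$, and let $T_2(a)$ be the noise error, when $w_*=ae_1$. For the $\ell_p$ norm, $\Lambda\lesssim\sqrt q$ and $\cG\lesssim\sqrt{q/n}\,d^{1/q}\to0$. So Theorem~\ref{T:loc} gives $F(1)-F(1/2)=1/2-o(1)$. For fixed $X$, differentiating the Gaussian density of $Y=ax_1+\xi$ gives the Cram\'er--Rao inequality
\[
\frac{\partial}{\partial a}\E_\xi\hw_1=\E_\xi\big[\ip{x_1}\xi\,\hw_1\big]\le\|x_1\|_2\,(\Var_\xi\hw_1)^{1/2}.
\]
Integrate over $a$ and $X$, and apply Cauchy--Schwarz. We obtain $1/2-o(1)\le\int_{1/2}^1\sqrt{nT_2(a)}\,da$, and the claim follows. \qed

\begin{thebibliography}{99}\small
\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang, M. Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350, 2026.
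\bibitem{BCL} K. Ball, E. Carlen, E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.}, 1994.
\bibitem{BLLT} P. Bartlett, P. Long, G. Lugosi, A. Tsigler. Benign overfitting in linear regression. \emph{PNAS}, 2020.
\bibitem{BS} D. Barzilai, O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675, 2026.
\bibitem{Biz} P. Bizeul. Optimal $MM^*$ bounds for convex bodies. arXiv:2607.29458, 2026.
\bibitem{BK} P. Bizeul, B. Klartag. Distances between non-symmetric convex bodies: optimal bounds up to polylog. arXiv:2510.20511, 2025.
\bibitem{DRSY} K. Donhauser, N. Ruggeri, S. Stojanovic, F. Yang. Fast rates for noisy interpolation require rethinking the effects of inductive bias. arXiv:2203.03597, 2022.
\bibitem{KZSS} F. Koehler, L. Zhou, D. Sutherland, N. Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds, and benign overfitting. \emph{NeurIPS}, 2021.
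\bibitem{KM} V. Koltchinskii, S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{IMRN}, 2015.
\bibitem{KB} G. Kur, P. Bizeul. Minimum norm interpolation via the local theory of Banach spaces: the role of $2$-uniform convexity. arXiv:2603.28956, 2026.
\bibitem{KP} G. Kur, R. Pathak. Minimum norm interpolation via the local theory of Banach spaces: the role of Gaussianity. arXiv:2607.07694, 2026.
\bibitem{LT} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LPRTV} A. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann, R. Vershynin. Random Euclidean embeddings in spaces of bounded volume ratio. \emph{C. R. Math.}, 2004.
\bibitem{Mil} E. Milman. On the mean-width of isotropic convex bodies and their associated $L_p$-centroid bodies. \emph{IMRN}, 2015.
\bibitem{PT} A. Pajor, N. Tomczak-Jaegermann. Subspaces of small codimension of finite-dimensional Banach spaces. \emph{Proc. AMS}, 1986.
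\bibitem{vR} D. von Rosen. Moments for the inverted Wishart distribution. \emph{Scand. J. Statist.}, 1988.
\bibitem{RV} M. Rudelson, R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 2008.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
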